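\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\lv}{\mathbf{l}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Stationarity and analyticity of the law]{Volterra square-root process: Sharp conditions for stationarity and analyticity of the law}
\author{Claude}
\date{Autonomous unpublished manuscript}

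\begin{abstract}
We prove that the time-marginals of the Volterra square-root process on $\R_+^m$ have real-analytic densities in the interior of the state space and on each face of its boundary. This holds for every admissible kernel and drift, provided that the volatilities are positive. The bounds on the derivatives have the optimal order at the boundary and carry over to the limiting distributions. For an irreducible drift we also show that a limiting distribution other than $\delta_0$ exists if and only if the resolvent is square integrable and the mean has a finite nonzero limit. This includes stationary processes without mean reversion. Finally, for strictly positive immigration and an arbitrary drift, tightness is equivalent to an explicit spectral condition and to convergence in total variation.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

\subsection{General introduction}

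The variance in the rough Heston model \cite{ER19} and in its multi-factor extensions \cite{ALP19} is a \textit{Volterra square-root process}. This is a continuous $\R_+^m$-valued solution of
\begin{align}\label{eq: VCIR}
 X_t = x_0 + \int_0^t K(t-s)(b + \beta X_s)\,ds + \int_0^t K(t-s)\sigma(X_s)\,dB_s,
\end{align}
where $x_0\in\R_+^m$, $\sigma(x)=\mathrm{diag}(\sigma_1\sqrt{x_1},\dots,\sigma_m\sqrt{x_m})$, and $B$ is an $m$-dimensional Brownian motion. Throughout, the parameters are \textit{admissible} in the sense of Friesen and Jin \cite{FJ22}:
\begin{enumerate}
 \item[(i)] $b$ and $\sigma=(\sigma_1,\dots,\sigma_m)^\top$ belong to $\R_+^m$, and $\beta\in\R^{m\times m}$ has nonnegative off-diagonal entries;
 \item[(ii)] $K=\mathrm{diag}(K_1,\dots,K_m)$ is locally square integrable, and there is $\gamma\in(0,2]$ such that, for each $T>0$,
 \[
  \int_0^h K_i(s)^2ds+\int_0^T|K_i(s+h)-K_i(s)|^2ds\le C_Th^\gamma,\qquad h\in[0,1];
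 \]
 \item[(iii)] for $h\in[0,1]$, the kernel $K_i(\cdot+h)$ is nonnegative, nonincreasing, continuous on $(0,\infty)$ and not identically zero, and it has a nonnegative and nonincreasing resolvent of the first kind.
\end{enumerate}
The resolvent of the first kind of a kernel $k$ is the measure $L$ with $k\ast L=1$. It is called nonincreasing if $s\mapsto L([s,s+t])$ is nonincreasing for each $t\ge0$. Weak existence and uniqueness for \eqref{eq: VCIR} were proved in \cite[Theorem 6.1]{ALP19}.

In \cite{FJ22} the authors gave a sufficient condition for the existence of limiting distributions, and proved a small amount of Besov regularity for the law. In this work we find necessary and sufficient conditions for the first problem and obtain real-analyticity in the second.

We write $y>0$ if all components of a vector $y$ are positive. Let $M(t)=\E[X_t]$, and let $E_\beta$ be the resolvent defined by
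\begin{align}\label{eq: Ebeta}
 E_\beta=K+K\ast\beta E_\beta=K+E_\beta\ast\beta K.
\end{align}
With the convention $1/\infty=0$, put
\[
 \kappa_i=\|K_i\|_{L^1(\R_+)}^{-1},\qquad \kappa=\mathrm{diag}(\kappa_1,\dots,\kappa_m),\qquad A=\beta-\kappa,\qquad \widetilde b=b+\kappa x_0,
\]
and let $s(A)$ be the largest real part of an eigenvalue of $A$.

\subsection{Long-time behavior}

By \cite[Theorems 5.3 and 5.4]{FJ22}, a limiting distribution exists if $E_\beta\in L^1(\R_+)$. The shifted process converges to a stationary one if, in addition, $E_\beta\in L^2(\R_+)$ and $K$ satisfies two further regularity conditions. Invariant measures for a Markovian lift were constructed in \cite{JPS22}. Later work treats ergodicity in dimension one \cite{BFK24} and time-dependent coefficients \cite{GPR25}. For $m=1$ and completely monotone $K$, Friesen, Gerhold and Wiedermann \cite{FGW26} showed that $E_\beta\in L^1(\R_+)$ is equivalent to $\beta<\kappa$, and that square integrability then follows.

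We replace integrability of $E_\beta$ by the following weaker condition.
\begin{enumerate}
 \item[(H)] $E_\beta\in L^2(\R_+)$, and $M(t)$ has a finite limit $M_\infty$ as $t\to\infty$.
\end{enumerate}

\begin{Theorem}\label{Theorem: sufficient}
 For all admissible parameters the following assertions hold:
 \begin{enumerate}
  \item[(a)] Under (H), the process $(X_{t+h})_{t\ge0}$ converges in law on $C(\R_+;\R_+^m)$, as $h\to\infty$, to a stationary process. Its marginal law $\pi_{x_0}$ has mean $M_\infty$.
  \item[(b)] $E_\beta\in L^1(\R_+)$ if and only if $s(A)<0$. In this case (H) holds with $M_\infty=-A^{-1}\widetilde b$.
 \end{enumerate}
\end{Theorem}

Our main result on limiting distributions is the converse. We call $\beta$ \textit{irreducible} if the directed graph with edges $\{(i,j):i\ne j,\ \beta_{ij}>0\}$ is strongly connected. This always holds for $m=1$.

\begin{Theorem}\label{Theorem: necessary}
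 Suppose that $\sigma>0$, $\beta$ is irreducible, and $(x_0,b)\neq(0,0)$. Then $X_t$ converges in law to a limit different from $\delta_0$ if and only if (H) holds with $M_\infty\ne0$. For $s(A)\ge0$ the following assertions hold:
 \begin{enumerate}
  \item[(a)] If $s(A)>0$, or if $s(A)=0$ and $\widetilde b\ne0$, then $(X_t)_{t\ge0}$ is not tight.
  \item[(b)] If $s(A)=0$, $\widetilde b=0$ and $E_\beta\notin L^2(\R_+)$, then $X_t\to0$ in probability.
  \item[(c)] If $s(A)=0$, $\widetilde b=0$ and $E_\beta\in L^2(\R_+)$, then $M$ is bounded, and $X_t$ converges in law if and only if $M(t)$ converges.
 \end{enumerate}
\end{Theorem}

Cases (b) and (c) are analogous to the dichotomy between local extinction and persistence for critical spatial branching \cite{D77}. Case (c) is a counterpart of the Hawkes processes without ancestors of \cite{BM01}.

Irreducibility cannot be omitted, as the example $K=I_2$, $\beta=\mathrm{diag}(-1,0)$, $b=(1,0)^\top$ shows. It is not needed when $\widetilde b>0$, and the convergence is then stronger.

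\begin{Theorem}\label{Theorem: TV}
 Suppose that $\sigma>0$ and $\widetilde b>0$. Then the following are equivalent:
 \begin{enumerate}
  \item[(i)] $(X_t)_{t\ge0}$ is tight;
  \item[(ii)] $s(A)<0$;
  \item[(iii)] the law of $X_t$ converges in total variation as $t\to\infty$.
 \end{enumerate}
\end{Theorem}

For $m=1$, convergence in $L^1$ of suitably weighted densities was observed in \cite[Section 1.4]{FJ22}. Convergence of $\P[X_t=0]$ was proved in \cite{FGW26} for completely monotone rough kernels that are regularly varying at zero. Together these give (iii) for such kernels in dimension one. We do not classify the remaining case, where $\beta$ is reducible, $s(A)\ge0$, and $\widetilde b$ has a zero component.

\subsection{Regularity of the law}

Put
\[
 v_i(t)=\int_0^tK_i(s)^2ds,\qquad v_*(t)=\min\{1,v_1(t),\dots,v_m(t)\}.
\]
Assume that $\sigma>0$ and that $v_*(t)\ge ct^\alpha$ on $[0,1]$ for some $\alpha<3\gamma/2$. Under these conditions, \cite[Theorem 6.2]{FJ22} shows that $X_t$ has a density in the interior of $\R_+^m$ which, after multiplication by a weight, belongs to $B^s_{1,\infty}$ for some small $s>0$. The proof follows the method of \cite{DF13}. To our knowledge this is still the best result for rough kernels, and it does not give continuity of the density.

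On the other hand, it was recently shown in \cite{BJ26,FGW26} that the rough CIR process has an atom at zero. A description of the law must therefore include the boundary. For $I\subset\{1,\dots,m\}$ consider the face
\[
 F_I=\{x\in\R_+^m:\ x_i>0\text{ for }i\in I,\ \ x_i=0\text{ for }i\notin I\},
\]
which we identify with $(0,\infty)^I$. These sets partition $\R_+^m$, and $F_\emptyset=\{0\}$. For $x\in F_I$ let
\[
 \rho_\infty(x)=1\wedge\min_{i\in I}x_i,\qquad \rho_t(x)=v_*(t)\wedge\rho_\infty(x).
\]
Our main regularity result needs no condition on $K$ or on the drift beyond admissibility.

\begin{Theorem}\label{Theorem: analytic}
 Suppose that $\sigma>0$, and let $I\ne\emptyset$. Then the following assertions hold:
 \begin{enumerate}
  \item[(a)] For each $t>0$, the restriction of the law of $X_t$ to $F_I$ has a real-analytic density $p_t^I$ (possibly zero) with respect to the Lebesgue measure on $(0,\infty)^I$. For each $T>0$ there is $C>0$ such that
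  \begin{align}\label{eq: main bound}
   |\partial^kp_t^I(x)|\le C^{|k|+1}\,|k|!\ \rho_t(x)^{-|I|-|k|},\qquad k\in\N_0^I,\ x\in F_I,\ t\in(0,T].
  \end{align}
  \item[(b)] Under (H), the constant $C$ is independent of $T$. Moreover, $\pi_{x_0}$ has a real-analytic density $p_\infty^I$ on $F_I$, which satisfies \eqref{eq: main bound} with $t=\infty$.
 \end{enumerate}
\end{Theorem}

The estimate \eqref{eq: main bound} implies the Besov bound of \cite{FJ22}, now without the lower bound on $v_*$ and for every order below $1/2$.

\begin{Corollary}\label{corr: Besov}
 Suppose that $\sigma>0$. Let $p_t^*=\rho_\infty^{1/2}p_t^{\{1,\dots,m\}}$, extended by zero to $\R^m$. Then, for each $s\in(0,1/2)$ and $T>0$,
 \[
  \|p_t^*\|_{B_{1,\infty}^s(\R^m)}\le C\,v_*(t)^{-1/2},\qquad t\in(0,T].
 \]
 Under (H), $C$ is independent of $T$ and $p^*_\infty\in B^s_{1,\infty}(\R^m)$.
\end{Corollary}

\begin{Remark}
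 Let $K=I_m$, $\beta=0$, $x_0=0$ and $2b_i/\sigma_i^2=\e\in(0,1)$. Then the components of $X_t$ are independent Gamma variables of shape $\e$. Near the origin, on the diagonal, the derivatives of the density are of order $\rho_\infty^{m\e-m-|k|}$. Moreover, $p_t^*\notin B^s_{1,\infty}$ for $s>1/2+\e$. Hence neither the exponent $m+|k|$ for the interior density nor the threshold $1/2$ can be improved within the admissible class. We make no claim about $s=1/2$.
\end{Remark}

The proof of Theorem \ref{Theorem: analytic} has two main ingredients. First, all derivatives of the characteristic function at frequency $\xi$ are dominated by moments of $X_t$ under a \textit{positive} measure. This measure penalizes the values of the process shortly before time $t$ with a strength of order $|\xi|$ (Section 3). Second, such a penalty produces exponential moments of the same order for a component of $X_t$ (Section 4). The second step rests on a weighted estimate for shifts of the kernel, which holds with a universal constant.

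\subsection{Application to the Volterra CIR process}

In dimension one the classification is explicit.

\begin{Corollary}
 Let $m=1$, $\sigma>0$ and $(x_0,b)\ne(0,0)$. Then the following assertions hold:
 \begin{enumerate}
  \item[(a)] If $\beta<\kappa$, then $X_t$ has a limiting distribution with mean $(b+\kappa x_0)/(\kappa-\beta)$. If this mean is positive, the convergence holds in total variation.
  \item[(b)] Let $\beta=\kappa=b=0$. If $K\in L^2(\R_+)$, then $X_t$ has a limiting distribution with mean $x_0$. Otherwise $X_t\to0$ in probability.
  \item[(c)] In all other cases $(X_t)_{t\ge0}$ is not tight.
 \end{enumerate}
 The law of $X_t$ for $t>0$, and each of these limits, consists of a possible atom at zero and a real-analytic density on $(0,\infty)$.
\end{Corollary}

This follows from the theorems above. Indeed, $s(A)=\widetilde b=0$ forces $\beta=\kappa=b=0$, and then $E_\beta=K$ and $M\equiv x_0$.

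\begin{Example}
 Let $H\in(0,1/2)$. For the Gamma kernel $K(t)=t^{H-1/2}e^{-\lambda t}/\Gamma(H+1/2)$ one has $\kappa=\lambda^{H+1/2}$. Thus the condition $\beta<\lambda^{H+1/2}$ of \cite[Theorem 1.3]{FJ22} is necessary for a limit other than $\delta_0$. In contrast, the completely monotone kernel $K(t)=t^{H-1/2}(1+t)^{-1/2}$ lies in $L^2(\R_+)\setminus L^1(\R_+)$. For $b=\beta=0$ and each $x_0>0$ it yields a stationary process with mean $x_0$, although $E_\beta$ is not integrable.
\end{Example}

\subsection{Structure of the work}

Section 2 contains the kernel estimate, a domination principle for linear Volterra equations, and the affine transformation formula. In Section 3 we analyze the Volterra-Riccati equation with complex data. Section 4 is devoted to exponential moments. In Section 5 we prove Theorems \ref{Theorem: sufficient} and \ref{Theorem: necessary}. In Section 6 we prove Theorem \ref{Theorem: analytic} and deduce Corollary \ref{corr: Besov} and Theorem \ref{Theorem: TV}. Global estimates on $E_\beta$ are collected in the appendix.

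\section{Preliminaries on Volterra integral equations}

Products of vectors are taken componentwise, and so are moduli $|\cdot|$ and inequalities for vectors, matrices and vector measures. We write $\|\cdot\|$ for the sum of the moduli of all entries, and for the total variation norm of a measure. Let $\langle y,z\rangle=\sum_iy_iz_i$ on $\C^m$, let $e_1,\dots,e_m$ be the standard basis, and put $a=(\sigma_1^2/2,\dots,\sigma_m^2/2)^\top$.

Functions on $\R_+$ are extended by zero to $\R$, and $S_rf=f(\cdot-r)$. Measures on $\R_+$ are locally finite, and a function $f$ is identified with $f(s)ds$. Laplace transforms are denoted by a hat. Constants $c,C>0$ may change from line to line.

\subsection{Estimates on the kernel}

In this subsection we fix one component and omit its index. Put $U(t)=\int_0^tK(s)ds$. Condition (iii) gives $K(1)>0$, and hence
\begin{align}\label{eq: U v}
 U(r)\le v(r)/K(1),\qquad r\in[0,1].
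\end{align}
It also shows that $t\mapsto L([0,t])$ is concave. Thus $L=d\,\delta_0+\ell(s)ds$ with $d\ge0$ and a nonincreasing, right-continuous $\ell\ge0$. Define the measure $\Pi$ on $(0,\infty)$ by $\Pi((s,\infty))=\ell(s)-\ell(\infty)$. For $\Re z>0$ we have
\begin{align}\label{eq: Phi}
 \Phi(z):=\frac1{\widehat K(z)}=z\widehat L(z)=\kappa+\Phi^0(z),\qquad \Phi^0(z)=d\,z+\int_{(0,\infty)}(1-e^{-zs})\,\Pi(ds),
\end{align}
where $\ell(\infty)=\kappa$ follows by letting $z\downarrow0$. So $K$ is the potential density of a subordinator killed at rate $\kappa$; see \cite{Z26} for a construction of the process from this point of view. Put $L^0=L-\kappa\,ds\ge0$. Since $K\ast L=1$ and $U(0)=0$, the measure $L$ cannot have a bounded density. Therefore
\begin{align}\label{eq: nonlattice}
 d>0\quad\text{or}\quad \ell(0+)=\infty,\qquad\text{and in particular } L^0([0,1])>0.
\end{align}

The last inequality of the next lemma allows us to treat all admissible kernels at once.

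\begin{Lemma}\label{lemma: kernel}
 For each $r>0$,
 \[
  \|S_rK-K\|_{L^1}\le2U(r),\qquad \|S_rK-K\|_{L^2}^2\le2v(r),\qquad \int_0^\infty|S_rK-K|^2\,v\,ds\le4v(r)^2.
 \]
\end{Lemma}
\begin{proof}
 Let $h_r(s)=K(s)-K(s+r)\ge0$. Since $h_r(s)^2\le K(s)^2-K(s+r)^2$, we have $\int_0^\infty h_r\le U(r)$ and $\int_0^\infty h_r^2\le v(r)$. This gives the first two inequalities.

 For $0\le x\le r<s$ we have $h_r(s)\le h_{2r}(s-x)$. Using $K\ast L=1$ at $s$ and at $s+2r$, we obtain for almost all $s>r$
 \[
  h_r(s)L([0,r])\le\int_{[0,s]}h_{2r}(s-x)L(dx)=\int_s^{s+2r}K(s+2r-x)\ell(x)dx\le2\ell(s)U(r).
 \]
 The identity $K\ast L=1$ also gives $\ell(s)U(s)\le1$ and $r\le U(r)L([0,r])$. Together with $U(r)^2\le rv(r)$, this yields $h_r(s)\le2v(r)/U(s)$. Since $K$ is nonincreasing, so is $v/U$. Hence $h_r(s)v(s)\le2v(r)^2/U(r)$ for almost all $s>r$, and therefore $\int_r^\infty h_r^2v\le2v(r)^2$.

 Finally, $v(s+r)\le v(s)+v(r)$, $h_r\le K$ and $\int_0^rK^2v=v(r)^2/2$. Thus
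 \[
  \int_0^\infty|S_rK-K|^2v\le\int_0^rK^2v+v(r)\int_0^\infty h_r^2+\int_0^rh_r^2v+\int_r^\infty h_r^2v\le4v(r)^2. \qedhere
 \]
\end{proof}

From now on $K$, $L$, $L^0$, $\Phi$ and $\Phi^0$ denote the corresponding diagonal matrices.

\subsection{Linear Volterra equations}

For $q\in L^2_{loc}(\R_+;\C^m)$ and a $\C^m$-valued measure $\mu$, consider the equation
\begin{align}\label{eq: linear}
 y=K\ast(\mu+\beta^\top y-qy).
\end{align}
Equip $L^2([0,T])$ with the norm $\|e^{-z\,\cdot}y\|_{L^2}$, where $z>0$. By Young's inequality, the right-hand side of \eqref{eq: linear} has Lipschitz constant at most $C\|e^{-z\,\cdot}K\|_{L^2}(1+\|q\|_{L^2})$, which tends to zero as $z\to\infty$. Hence \eqref{eq: linear} has a unique solution $y=G_q\mu\in L^2_{loc}$. It is given by its Neumann series and depends continuously on $q$. Transposing \eqref{eq: Ebeta} shows that $G_0\mu=E_\beta^\top\ast\mu$.

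The next lemma is a version of Kato's inequality. Its positivity statement is known, see \cite[Appendix C]{ALP19}.

\begin{Lemma}\label{lemma: Kato}
 One has $|G_q\mu|\le G_{\Re q}|\mu|$. In particular, $G_q\mu\ge0$ for real $q$ and $\mu\ge0$, and $E_\beta\ge0$. If $\Re q\ge0$, then $|G_q\mu|\le E_\beta^\top\ast|\mu|$.
\end{Lemma}
\begin{proof}
 By continuity we may assume that $q$ is bounded. A kernel with a nonnegative and nonincreasing resolvent of the first kind is completely positive \cite[Theorem 2.2]{CN81}. This implies that the solution of $K^{(n)}+nK\ast K^{(n)}=K$ is nonnegative for each $n>0$. Equation \eqref{eq: linear} is equivalent to
 \[
  y=K^{(n)}\ast\big(\mu+(nI_m+\beta^\top-\mathrm{diag}(q))y\big).
 \]
 Put $q^{(n)}_i=n+\beta_{ii}-|n+\beta_{ii}-q_i|$. The entrywise modulus of the matrix in the last display is $nI_m+\beta^\top-\mathrm{diag}(q^{(n)})$. Comparing the Neumann series term by term gives $|G_q\mu|\le G_{q^{(n)}}|\mu|$. Since $q^{(n)}\to\Re q$ uniformly, the first assertion follows. For the last one, let $q\ge0$ and $\mu\ge0$, and note that $G_0\mu-G_q\mu=G_0(qG_q\mu)\ge0$.
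\end{proof}

\subsection{The affine transformation formula}

Let $W(t)=\int_0^tE_\beta(s)ds$. By \cite[Lemma 2.5]{ALP19},
\begin{align}\label{eq: mild}
 X_t=M(t)+\int_0^tE_\beta(t-s)\sigma(X_s)dB_s,\qquad M(t)=x_0+W(t)(b+\beta x_0).
\end{align}
For measures $\mu,\nu$ and $y=K\ast\nu$, define
\[
 X_t[\mu]=\int_{[0,t]}\langle X_{t-s},\mu(ds)\rangle,\qquad J_t(y)=\langle x_0,\nu([0,t])\rangle+\int_0^t\langle b,y(s)\rangle ds.
\]
The function $s\mapsto\nu([0,s])$ is the right-continuous version of $L\ast y$, and $L\ge0$. Hence $J_t$ is well defined and linear, and for two functions of this form
\begin{align}\label{eq: J monotone}
 |y|\le\widetilde y\ \text{ a.e. on }[0,t+1]\quad\Longrightarrow\quad|J_t(y)|\le J_t(\widetilde y).
\end{align}
Moreover, $y=K\ast\nu$ is equivalent to $y=E_\beta^\top\ast\theta$ with $\theta=\nu-\beta^\top y$. In this case \eqref{eq: mild} and Fubini's theorem give
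\begin{align}\label{eq: J mean}
 J_t(y)=\int_{[0,t]}\langle M(t-s),\theta(ds)\rangle.
\end{align}

We use the following result from \cite[Theorem 3.8 and Corollary 3.9]{FJ22}, written with the opposite sign convention. For each measure $\mu$ with $\Re\mu\ge0$, the Volterra-Riccati equation
\begin{align}\label{eq: riccati}
 V=K\ast(\mu+\beta^\top V-aV^2)
\end{align}
has a solution $V\in L^2_{loc}(\R_+;\C^m)$ with $\Re V\ge0$, and
\begin{align}\label{eq: affine}
 \E\big[e^{-X_t[\mu]}\big]=e^{-J_t(V)},\qquad t\ge0.
\end{align}
It is assumed there that, for some $\eta\in(0,1)$ and all $T>0$,
\[
 \int_0^T\frac{\|K(t)\|^2}{t^{2\eta}}dt+\int_0^T\int_0^T\frac{\|K(t)-K(s)\|^2}{|t-s|^{1+2\eta}}ds\,dt<\infty.
\]
This follows from (ii) for any $\eta<\gamma/2$, by splitting the first integral dyadically and substituting $h=|t-s|$ in the second; compare \cite{FGW26}.

If $V,V'\in L^2_{loc}$ solve \eqref{eq: riccati} for $\mu$ and $\mu'$, then
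\begin{align}\label{eq: comparison}
 V'-V=G_{a(V+V')}(\mu'-\mu).
\end{align}
Hence solutions are unique on every interval $[0,T]$, and $0\le\mu\le\mu'$ implies $0\le V\le V'$. Since $V=G_{aV}\mu$, Lemma \ref{lemma: Kato} also gives, for $\Re\mu\ge0$,
\begin{align}\label{eq: V bound}
 |V|\le E_\beta^\top\ast|\mu|.
\end{align}

\section{Analysis of the Volterra-Riccati equation}

Let $\lambda\in\C^m$ with $\Re\lambda\ge0$, and put $\xi=\Im\lambda$. Let $V=u+\mathrm iw$ be the solution of \eqref{eq: riccati} for $\mu=\lambda\delta_0$. Taking real parts shows that $u$ solves \eqref{eq: riccati} for the nonnegative measure
\[
 \mu_\lambda=(\Re\lambda)\delta_0+aw(s)^2ds.
\]

\subsection{Domination of moments}

By \eqref{eq: affine} we have $|\E[e^{-\langle\lambda,X_t\rangle}]|=\E[e^{-X_t[\mu_\lambda]}]$. The next result extends this identity, as an inequality, to all derivatives.

\begin{Proposition}\label{prop: domination}
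 Let $\Re\lambda>0$ and $t>0$. Then, for each monomial $x^k$ with $k\in\N_0^m$,
 \[
  \big|\E\big[X_t^k\,e^{-\langle\lambda,X_t\rangle}\big]\big|\le\E\big[X_t^k\,e^{-X_t[\mu_\lambda]}\big].
 \]
\end{Proposition}
\begin{proof}
 For small $z\in\C^m$, let $V_z$ and $\widetilde V_z$ solve \eqref{eq: riccati} for $(\lambda-z)\delta_0$ and for $\mu_\lambda-z\delta_0$, respectively. Then $V_0=V$ and $\widetilde V_0=u$. The map $y\mapsto y-K\ast(\beta^\top y-ay^2)$ is holomorphic on $L^2([0,t+1];\C^m)$. Its derivative is invertible at every point, by the contraction argument following \eqref{eq: linear}. By the implicit function theorem and uniqueness, we have convergent expansions
 \[
  V_z=V-\sum_{k\ne0}Y_kz^k,\qquad \widetilde V_z=u-\sum_{k\ne0}\widetilde Y_kz^k
 \]
 in $L^2([0,t+1];\C^m)$. The difference $Y=V-V_z$ satisfies $Y=G_{2aV}(z\delta_0+aY^2)$. Therefore
 \[
  Y_{e_i}=G_{2aV}(e_i\delta_0),\qquad Y_k=G_{2aV}\Big(a\sum_{\substack{k'+k''=k\\ k',k''\ne0}}Y_{k'}Y_{k''}\Big),\quad |k|\ge2.
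 \]
 The coefficients $\widetilde Y_k$ satisfy the same recursion with $G_{2au}$ in place of $G_{2aV}$. Lemma \ref{lemma: Kato} and induction give $|Y_k|\le\widetilde Y_k$. Hence $|J_t(Y_k)|\le J_t(\widetilde Y_k)$ by \eqref{eq: J monotone}.

 The measures convolved with $K$ in the equations for $V_z$ and $\widetilde V_z$ are holomorphic in $z$ for the total variation norm on $[0,t+1]$. So we may apply $J_t$ term by term, and \eqref{eq: affine} gives
 \begin{align*}
  \E\big[e^{\langle z,X_t\rangle-\langle\lambda,X_t\rangle}\big]&=e^{-J_t(V)}\exp\Big(\sum_{k\ne0}J_t(Y_k)z^k\Big),\\
  \E\big[e^{\langle z,X_t\rangle-X_t[\mu_\lambda]}\big]&=e^{-J_t(u)}\exp\Big(\sum_{k\ne0}J_t(\widetilde Y_k)z^k\Big).
 \end{align*}
 We have $\Re J_t(V)=J_t(u)$, and the exponential series has positive coefficients. Thus each Taylor coefficient of the first function is bounded in modulus by that of the second. This proves the assertion.
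\end{proof}

\subsection{A lower bound at high frequencies}

Next we show that a large frequency forces $V$ to be large on a short initial interval. The estimate is uniform in $\Re\lambda$, which will give access to the faces of the boundary.

\begin{Lemma}\label{lemma: lower bound}
 There exist $\tau_0\in(0,1]$ and $c_1>0$, independent of $\lambda$, with the following property. If $R=|\xi_j|=\max_i|\xi_i|$, and if $\tau\in(0,\tau_0]$ satisfies $Rv_j(\tau)=1$, then
 \[
  \int_0^\tau|V_j(s)|^2ds\ge c_1R.
 \]
\end{Lemma}
\begin{proof}
 Taking imaginary parts in \eqref{eq: riccati} gives $w=G_{2au}(\xi\delta_0)$. Hence $|w|\le E_\beta^\top|\xi|$ by Lemma \ref{lemma: Kato}. Choose $\tau_0$ with $m\|\beta\|\|W(\tau_0)\|\le1/2$. Then $\|(\beta^\top w)_j\|_{L^1([0,\tau])}\le R/2$. We have
 \[
  \xi_jK_j=w_j-K_j\ast\big((\beta^\top w)_j-2a_ju_jw_j\big),\qquad 2|u_jw_j|\le|V_j|^2.
 \]
 Write $\|V_j\|_{L^2([0,\tau])}=x\sqrt R$. Since $\|K_j\|_{L^2([0,\tau])}=R^{-1/2}$, Young's inequality yields
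 \[
  \sqrt R\le x\sqrt R+R^{-1/2}\big(R/2+a_jx^2R\big).
 \]
 Thus $x+a_jx^2\ge1/2$, which bounds $x$ from below.
\end{proof}

\section{Uniform exponential moment bounds}

In this section we fix $T\in(0,\infty]$ such that
\begin{align}\label{eq: Lambda}
 \Lambda:=\|E_\beta\|_{L^2((0,T))}+\sup_{0\le t<T}\|M(t)\|<\infty.
\end{align}
This holds for every finite $T$, and for $T=\infty$ under (H). Constants may depend on the parameters, on $x_0$ and on $\Lambda$, but not on the finite time $t\le T$.

\subsection{Small exponential moments}

\begin{Lemma}\label{lemma: supermartingale}
 Let $\nu$ be an $\R^m$-valued measure and $y=K\ast\nu$. Then
 \[
  \E\big[\exp\big(-X_t[\nu-\beta^\top y+ay^2]\big)\big]\le e^{-J_t(y)}.
 \]
\end{Lemma}
\begin{proof}
 Let $\theta=\nu-\beta^\top y$, so that $y=E_\beta^\top\ast\theta$. By \eqref{eq: mild}, \eqref{eq: J mean} and the stochastic Fubini theorem,
 \[
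  X_t[\theta]=J_t(y)+Z_t,\qquad\text{where}\quad Z_r=\int_0^r\langle y(t-s),\sigma(X_s)dB_s\rangle,\quad r\in[0,t].
 \]
 The quadratic variation of $Z$ at time $t$ equals $2X_t[ay^2]$. The assertion follows because the stochastic exponential of $-Z$ is a supermartingale.
\end{proof}

\begin{Lemma}\label{lemma: small moments}
 There exist $\e_0,C>0$ such that $\E[e^{X_t[\mu]}]\le C$ for all $t\le T$ and all measures $\mu\ge0$ with $\|\mu\|\le\e_0$.
\end{Lemma}
\begin{proof}
 By Young's inequality, for small $\e_0$ the map $\chi\mapsto E_\beta^\top\ast(\mu+a\chi^2)$ is a contraction of the ball of radius $2\Lambda\e_0$ in $L^2([0,t];\R^m)$. Let $\chi$ be its fixed point. Apply Lemma \ref{lemma: supermartingale} to $y=-\chi$, for which $\nu-\beta^\top y=-\mu-a\chi^2$ on $[0,t]$. By \eqref{eq: J mean} we obtain $\log\E[e^{X_t[\mu]}]\le\Lambda(\e_0+4\|a\|\Lambda^2\e_0^2)$.
\end{proof}

\subsection{Large exponential moments under a penalty}

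Exponential moments of large order are available once a local average of the past is subtracted.

\begin{Proposition}\label{prop: window}
 There exist $c_0,C>0$ with the following property. Let $j\in\{1,\dots,m\}$, $t\le T$, $0<\tau\le t\wedge1$, and $0<\eta\le c_0/v_j(\tau)$. Then, for each probability measure $p$ on $[0,\tau]$,
 \[
  \E\Big[\exp\Big(\eta X_{j,t}-2\eta\int_{[0,\tau]}X_{j,t-s}\,p(ds)\Big)\Big]\le C.
 \]
\end{Proposition}
\begin{proof}
 \textit{Step 1.} We first construct a scalar function $\phi$ to be used in Lemma \ref{lemma: supermartingale}. In this step we omit the index $j$ from $K,U,v,a$. Put
 \[
  \delta=\eta v(\tau)\le c_0,\qquad \omega(s)=v(s)+v(\tau),\qquad \|f\|_\omega^2=\int_0^\infty f^2\omega\,ds,
 \]
 and let $k_r=S_rK-K\ast p$ for $r\in[0,1]$. Lemma \ref{lemma: kernel} gives $\|S_rK-K\|_\omega^2\le4v(r)^2+2v(r)v(\tau)$. Hence $\|S_rK-K\|_\omega\le2\omega(r)$ and, by Minkowski's inequality, $\|K\ast p-K\|_\omega\le3v(\tau)$. Arguing in the same way in $L^1$ and using \eqref{eq: U v}, we find
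 \begin{align}\label{eq: kr}
  \|k_r\|_\omega\le5\omega(r),\qquad \|k_r\|_{L^1}\le2U(r)+2U(\tau)\le2\omega(r)/K(1).
 \end{align}
 Consider the map
 \[
  \mathcal T\phi=2\eta k_0+a\int_0^1k_r\,\phi(r)^2dr
 \]
 on real functions. Since $\omega(0)=v(\tau)$, it satisfies
 \[
  \|\mathcal T\phi\|_\omega\le10\delta+5a\|\phi\|_\omega^2,\qquad \|\mathcal T\phi-\mathcal T\psi\|_\omega\le5a\|\phi+\psi\|_\omega\|\phi-\psi\|_\omega.
 \]
 If $400ac_0\le1$, then $\mathcal T$ is a contraction of the ball $\|\phi\|_\omega\le20\delta$. Its fixed point satisfies
 \[
  \phi=\int k_r\,\vartheta(dr)=K\ast(\vartheta-\|\vartheta\|p),\qquad\text{where}\quad\vartheta=2\eta\delta_0+a\phi^2\1_{[0,1]}.
 \]
 Moreover, $\int\omega\,d\vartheta\le2\delta+400a\delta^2\le3\delta$. Using $\omega\ge v(\tau)$ and \eqref{eq: kr}, we conclude that
 \begin{align}\label{eq: phi}
  \|\vartheta\|\le3\eta,\qquad\|\phi\|_{L^1(\R_+)}\le\frac{6\delta}{K(1)},\qquad\int_1^\infty\phi^2ds\le\frac{400\delta^2}{v(1)}.
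 \end{align}

 \textit{Step 2.} Let $\nu=(\|\vartheta\|p-\vartheta)e_j$ and $y=K\ast\nu=-\phi e_j$. Then
 \[
  \nu-\beta^\top y+ay^2\le(4\eta p-2\eta\delta_0)e_j+\mu,\qquad\text{where}\quad \mu=a_j\phi^2\1_{(1,\infty)}e_j+|\phi|\,|\beta^\top e_j|.
 \]
 By \eqref{eq: phi} we have $\|\mu\|\le\e_0$ if $c_0$ is small enough. Since $p([0,t])=1$, we have $\nu([0,t])\ge0$, and hence $J_t(y)\ge-b_j\|\phi\|_{L^1}\ge-C$.

 Let $Z$ be the exponent in the assertion. Since $X\ge0$, Lemma \ref{lemma: supermartingale} gives $\E[e^{2Z-X_t[\mu]}]\le C$. By the Cauchy-Schwarz inequality and Lemma \ref{lemma: small moments},
 \[
  \E[e^Z]^2\le\E[e^{2Z-X_t[\mu]}]\,\E[e^{X_t[\mu]}]\le C.\qedhere
 \]
\end{proof}

We now apply this bound to the penalty $\mu_\lambda$ from Section 3.

\begin{Corollary}\label{corr: penalty}
 Suppose that $\sigma>0$. There exist $c_2,C_2,C>0$ such that
 \[
  \E\big[\exp\big(c_2RX_{j,t}-\tfrac12X_t[\mu_\lambda]\big)\big]\le C
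 \]
 whenever $0<t\le T$, $\Re\lambda\ge0$, and $R=|\xi_j|=\max_i|\xi_i|\ge C_2/v_*(t)$.
\end{Corollary}
\begin{proof}
 Let $C_2=1/v_*(\tau_0)$. Then $Rv_j(t\wedge\tau_0)\ge1$, so there is $\tau\le t\wedge\tau_0$ with $Rv_j(\tau)=1$. Let $p$ be the probability measure proportional to $|V_j|^2\1_{[0,\tau]}$. Put
 \[
  c_2=\min\{c_0/2,\ c_1a_1/16,\dots,c_1a_m/16\},\qquad\eta=2c_2R.
 \]
 Lemma \ref{lemma: lower bound} gives $\frac14a|V|^2\ge2\eta p\,e_j$. Hence, by Proposition \ref{prop: window},
 \[
  \E[e^{Z_1}]\le C,\qquad Z_1=\eta X_{j,t}-\tfrac14X_t[au^2+aw^2].
 \]
 Next apply Lemma \ref{lemma: supermartingale} to $y=u/2$, for which $\nu=\frac12(\mu_\lambda+\beta^\top u-au^2)$. Since $J_t(y)\ge0$ by \eqref{eq: J monotone}, we obtain
 \[
  \E[e^{Z_2}]\le1,\qquad Z_2=-\tfrac12X_t[\mu_\lambda]+\tfrac14X_t[au^2].
 \]
 Because $\mu_\lambda\ge aw^2$, the exponent in the assertion is at most $(Z_1+Z_2)/2$. The Cauchy-Schwarz inequality completes the proof.
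\end{proof}

\section{Limiting distributions}

\subsection{Stationary process}

\begin{proof}[Proof of Theorem \ref{Theorem: sufficient}]
 (a) We follow the scheme of \cite[Theorem 5.4]{FJ22}, with estimates that use only (H). Let $0\le t_1<\dots<t_n$, let $\lambda_1,\dots,\lambda_n\in\C^m$ have nonnegative real parts, and let $V$ solve \eqref{eq: riccati} for $\mu=\sum_k\lambda_k\delta_{t_n-t_k}$. By \eqref{eq: V bound} we have $V\in L^2(\R_+)$. Hence $V=E_\beta^\top\ast\theta$ with the finite measure $\theta=\mu-aV^2$. Now \eqref{eq: affine}, \eqref{eq: J mean} and dominated convergence give
 \begin{align}\label{eq: fdd}
  \lim_{h\to\infty}\E\Big[e^{-\sum_k\langle\lambda_k,X_{t_k+h}\rangle}\Big]=\exp\Big(-\Big\langle M_\infty,\ \sum_{k=1}^n\lambda_k-\int_0^\infty aV(s)^2ds\Big\rangle\Big).
 \end{align}

 We turn to tightness. By Lemma \ref{lemma: small moments} with $T=\infty$, all moments of $X_t$ are bounded in $t$. For $r\in[0,1]$, Lemma \ref{lemma: kernel} together with \eqref{eq: Ebeta} and \eqref{eq: U v} gives
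 \[
  \|S_rE_\beta-E_\beta\|_{L^2}\le\|S_rK-K\|_{L^2}+\|E_\beta\|_{L^2}\|\beta\|\,\|S_rK-K\|_{L^1}\le Cr^{\gamma/2}.
 \]
 Also $\|M(t+r)-M(t)\|\le C\|E_\beta\|_{L^2}\,r^{1/2}$. Applying the Burkholder-Davis-Gundy and Jensen inequalities to \eqref{eq: mild}, we obtain
 \[
  \sup_{t\ge0}\E[\|X_{t+r}-X_t\|^q]\le C_qr^{q(\gamma\wedge1)/2},\qquad q\ge2.
 \]
 By Kolmogorov's criterion, the shifted processes are tight on $C(\R_+;\R_+^m)$. In view of \eqref{eq: fdd} they converge in law. The limit is stationary, being a limit of shifts. It has mean $M_\infty$ by uniform integrability.

 (b) This follows from Lemma \ref{lemma: subcritical}, since \eqref{eq: mild} then gives $M(t)\to x_0-A^{-1}(b+\beta x_0)=-A^{-1}\widetilde b$.
\end{proof}

\subsection{Necessary conditions}

Let $N(t)=I_m+W(t)A$. Convolving \eqref{eq: Ebeta} with $L$ from the right gives $E_\beta\ast L=I_m+W\beta$. Together with \eqref{eq: mild}, this shows that
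\begin{align}\label{eq: N}
 N=E_\beta\ast L^0\ \text{ a.e.},\qquad N\ge0,\qquad M=Nx_0+W\widetilde b.
\end{align}
Similarly, let $V$ solve \eqref{eq: riccati} for $\mu=\lambda\delta_0$ with $\lambda\in\R_+^m$, and put $D(t)=\lambda+\int_0^t(A^\top V-aV^2)ds$. Then
\begin{align}\label{eq: D}
 D=L^0\ast V\ \text{ a.e.},\qquad D\ge0,\qquad J_t(V)=\langle x_0,D(t)\rangle+\int_0^t\langle\widetilde b,V(s)\rangle ds.
\end{align}
If $\beta$ is irreducible and $s(A)=0$, then by the Perron-Frobenius theorem the kernels of $A$ and $A^\top$ are spanned by vectors $\rr>0$ and $\lv>0$, respectively.

\begin{proof}[Proof of Theorem \ref{Theorem: necessary}]
 (a) We have $\E[\|X_t\|]=\|M(t)\|$ and, by \eqref{eq: mild},
 \[
  \E[\|X_t\|^2]\le2\|M(t)\|^2+C\,\Sigma(t),\qquad\Sigma(t)=\int_0^t\|E_\beta(s)\|^2\|M(t-s)\|ds.
 \]
 It suffices to find $t_n\to\infty$ with $\|M(t_n)\|\to\infty$ and $\Sigma(t_n)\le C\|M(t_n)\|^2$. Indeed, the Paley-Zygmund inequality then gives $\P[\|X_{t_n}\|\ge\|M(t_n)\|/2]\ge c$.

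 Suppose first that $s(A)=0$ and $\widetilde b\ne0$. The range of $A$ is $\lv^\perp$, so $\widetilde b=c\,\rr+Ay$ for some $c>0$ and $y\in\R^m$. By Lemma \ref{lemma: critical}, $N$ is bounded, and hence so is $WA$. Thus $M=cW\rr+O(1)$ by \eqref{eq: N}. By Lemma \ref{lemma: subcritical} we have $\|W(t)\|\uparrow\infty$. Since $W\ge0$ and $\rr>0$, the norms $\|M(t)\|$ and $\|W(t)\|$ are comparable for large $t$. Lemma \ref{lemma: critical} also gives $\int_0^t\|E_\beta\|^2\le C(1+\|W(t)\|)$. Hence $\Sigma(t)\le C(1+\|W(t)\|)^2$, as required.

 Suppose now that $s(A)>0$, and let $\zeta>0$ be as in Lemma \ref{lemma: critical}.(b). That lemma and \eqref{eq: mild} give $\|M(t)\|\le Ce^{\zeta t}$ and $\Sigma(t)\le Ce^{2\zeta t}$. It remains to show that $e^{-\zeta t}M(t)$ does not tend to zero. From $M=x_0+K\ast(b+\beta M)$ we obtain $(\Phi(z)-\beta)\widehat M(z)=(\Phi(z)x_0+b)/z$ for $z>\zeta$. Let $\lv_\zeta>0$ be a left null vector of $\beta-\Phi(\zeta)$. Then
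 \[
  \big\langle\lv_\zeta,(\Phi(z)-\Phi(\zeta))\widehat M(z)\big\rangle=\big\langle\lv_\zeta,\Phi(z)x_0+b\big\rangle/z.
 \]
 The right-hand side has a positive limit as $z\downarrow\zeta$, and $\Phi$ is differentiable at $\zeta$. Hence $(z-\zeta)\widehat M(z)$ does not tend to zero, and neither does $e^{-\zeta t}M(t)$.

 (b) Let $\lambda\in\R_+^m$. By \eqref{eq: D} and $A\rr=0$,
 \[
  0\le\langle\rr,D(t)\rangle=\langle\rr,\lambda\rangle-\int_0^t\langle\rr,aV(s)^2\rangle ds.
 \]
 Since $\rr>0$ and $a>0$, it follows that $V\in L^2(\R_+)$. Thus $\theta=\lambda\delta_0-aV^2$ is a finite measure with $E_\beta^\top\ast\theta=V\in L^2(\R_+)$. Since $E_\beta\notin L^2(\R_+)$, Lemma \ref{lemma: L2 criterion} gives $\langle\rr,\theta(\R_+)\rangle=0$. Therefore $D(t)\to0$. As $\widetilde b=0$, we conclude from \eqref{eq: D} and \eqref{eq: affine} that $\E[e^{-\langle\lambda,X_t\rangle}]\to1$.

 (c) Here $M=Nx_0$ is bounded by Lemma \ref{lemma: critical}. So \eqref{eq: Lambda} holds for $T=\infty$, and $(X_t)_{t\ge0}$ is uniformly integrable by Lemma \ref{lemma: small moments}. Hence convergence in law implies convergence of $M$. The converse is Theorem \ref{Theorem: sufficient}.(a).

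 Finally, suppose that $X_t$ has a limit other than $\delta_0$. This excludes (a) and (b). Then (H) holds, either by (c) or by Theorem \ref{Theorem: sufficient}.(b). Under (H) the limit exists and has mean $M_\infty$, so it differs from $\delta_0$ exactly when $M_\infty\ne0$. This proves the first assertion of the theorem.
\end{proof}

\section{Analyticity of the law}

\subsection{Densities on the faces}

We localize the law with weights that depend on the number of derivatives, as is customary in analytic microlocal analysis \cite[Section 8.4]{H90}. Our weights are monomials times exponentials, so that Proposition \ref{prop: domination} applies to them.

\begin{proof}[Proof of Theorem \ref{Theorem: analytic}]
 Let $T$ satisfy \eqref{eq: Lambda}. Fix a finite $t\in(0,T]$, $x\in F_I$ and $n\in\N$, and write $\rho=\rho_t(x)$. Constants do not depend on $t$, $x$ or $n$. Define
 \[
  Q(y)=\prod_{i\in I}\frac{y_i}{x_i}\,e^{1-y_i/x_i}.
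 \]
 Then $0\le Q\le1$ on $\R_+^I$ and $Q(x)=1$. Let $f_n$ be the measure on $\R^I$ obtained by restricting the law of $X_t$ to $F_I$ and multiplying it by $Q^n$.

 \textit{Step 1.} We estimate the Fourier transform of $f_n$. Let $\xi\in\R^I$ with $R=|\xi_j|=\max_i|\xi_i|\ge C_2/v_*(t)$, and let $S>0$. Put
 \[
  \lambda_i=n/x_i+\mathrm i\xi_i\quad(i\in I),\qquad \lambda_i=S\quad(i\notin I),\qquad g(y)=\prod_{i\in I}(ey_i/x_i)^n.
 \]
 For $y\in\R_+^m$ we have the elementary bounds
 \[
  (ey_i/x_i)^ne^{-ny_i/(2x_i)}\le2^n,\qquad (ey_j/x_j)^n\le\Big(\frac{n}{c_2Rx_j}\Big)^ne^{c_2Ry_j}.
 \]
 Moreover, $X_t[\mu_\lambda]\ge\sum_{i\in I}nX_{i,t}/x_i$. We use one half of $X_t[\mu_\lambda]$ to apply the first bound for $i\in I\setminus\{j\}$. Then Proposition \ref{prop: domination} and Corollary \ref{corr: penalty} give
 \begin{align}
  \big|\E[g(X_t)e^{-\langle\lambda,X_t\rangle}]\big|&\le\E\big[g(X_t)e^{-X_t[\mu_\lambda]}\big]\notag\\
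  &\le\Big(\frac{2^mn}{c_2R\rho}\Big)^n\,\E\big[e^{c_2RX_{j,t}-\frac12X_t[\mu_\lambda]}\big]\le C\Big(\frac{2^mn}{c_2R\rho}\Big)^n.\label{eq: Fourier S}
 \end{align}
 As $S\to\infty$, the expectation on the left converges to $\int e^{-\mathrm i\langle\xi,y\rangle}f_n(dy)$ by bounded convergence. Put $\Xi=\max\{2^m/c_2,C_2\}\,n/\rho$. Since $f_n$ has mass at most one, we obtain for all $\xi\in\R^I$
 \begin{align}\label{eq: Fourier}
  \Big|\int e^{-\mathrm i\langle\xi,y\rangle}f_n(dy)\Big|\le C\min\big\{1,(\Xi/R)^n\big\}.
 \end{align}

 \textit{Step 2.} Let $n\ge m+1$. By \eqref{eq: Fourier} and Fourier inversion, $f_n$ has a density of class $C^{n-m-1}$, again denoted by $f_n$, with
 \[
  \|\partial^kf_n\|_\infty\le C\,\Xi^{|I|+|k|},\qquad|k|\le n-m-1.
 \]
 Since $Q>0$ on $F_I$, the law of $X_t$ has the density $p_t^I=f_nQ^{-n}$ there. As $n$ is arbitrary, this density is smooth.

 On the complex polydisc with center $x$ and radius $\rho/2$ we have $|y_i/x_i-1|\le1/2$, and hence $|Q|\ge4^{-m}$. Cauchy's estimates give $|\partial^kQ^{-n}(x)|\le4^{mn}(2n/\rho)^{|k|}$ for $|k|\le n$. Given $k$, we now choose $n=|k|+m+1$. The Leibniz rule and Stirling's formula yield
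 \[
  |\partial^kp_t^I(x)|\le C\,4^{mn}\,\Xi^{|I|}\,(\Xi+2n/\rho)^{|k|}\le C^{|k|+1}|k|!\,\rho^{-|I|-|k|}.
 \]
 This is \eqref{eq: main bound}. It implies real-analyticity, because $\rho_t$ is bounded below on compact subsets of $F_I$. This proves (a).

 \textit{Step 3.} Under (H) we may take $T=\infty$. For $t\ge1$ we have $\rho_t\ge v_*(1)\rho_\infty$. So \eqref{eq: Fourier S} holds with $\rho=v_*(1)\rho_\infty(x)$ for all $t\ge1$ and $R\ge C_2/v_*(1)$. The function $g(y)e^{-\langle\lambda,y\rangle}$ is bounded and continuous on $\R_+^m$. Hence, for fixed $S$, the estimate passes to the weak limit $\pi_{x_0}$. Letting $S\to\infty$ and repeating Step 2 proves (b).
\end{proof}

\subsection{Regularity up to the boundary}

We use the norm
\[
 \|f\|_{B^s_{1,\infty}}=\|f\|_{L^1}+\sup_{0<\|h\|\le1}\|h\|^{-s}\|f(\cdot+h)-f\|_{L^1}.
\]

\begin{proof}[Proof of Corollary \ref{corr: Besov}]
 Write $p=p_t^{\{1,\dots,m\}}$, $p^*=p_t^*$, $v_*=v_*(t)$ and $\delta=1/2-s$. For $t=\infty$ the same proof applies with $v_*=1$. Fix an integer $n\ge m+2$ with $m/n\le\delta$.

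 Let $0<\e\le v_*$, and tile $[\e,\infty)^m$ by cubes $P=x_P+[0,\e)^m$. By \eqref{eq: main bound}, the functions $g_P(y)=\e^mp(x_P+\e y)$ are uniformly bounded in $C^n([0,1]^m)$. On the unit cube we have the Gagliardo-Nirenberg inequality $\|\nabla g\|_{L^1}\le C\|g\|_{L^1}^{1-1/n}\|g\|_{W^{n,1}}^{1/n}$. Applying it to $g_P$, and then using H\"older's inequality, gives
 \begin{align*}
  \int_{\{\rho_\infty\ge\e\}}\|\nabla p\|\,dx&\le\frac C\e\sum_P\Big(\int_Pp\,dx\Big)^{1-1/n}\\
  &\le\frac C\e\Big(\int(1+\|x\|)p\,dx\Big)^{1-1/n}\Big(\sum_P(1+\|x_P\|)^{1-n}\Big)^{1/n}\le C\e^{-1-\delta}.
 \end{align*}

 Let $0<\|h\|\le v_*$. We have $\|\nabla p^*\|\le\rho_\infty^{-1/2}p+\rho_\infty^{1/2}\|\nabla p\|$ a.e. in the interior. We apply the last estimate with $\e=v_*$, and on the dyadic layers $\{\e\le\rho_\infty<2\e\}$ with $\e=2^k\|h\|\le v_*$. This yields
 \[
  \int_{\{\rho_\infty\ge\|h\|\}}\|\nabla p^*\|\,dx\le C\|h\|^{-1/2-\delta}+Cv_*^{-1-\delta}.
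 \]
 The set of $x\in\R^m$ with $1\wedge\min_ix_i\le2\|h\|$ contributes at most $2(3\|h\|)^{1/2}$ to $\|p^*(\cdot+h)-p^*\|_{L^1}$. On its complement we integrate the gradient along the segment from $x$ to $x+h$. Hence
 \[
  \|p^*(\cdot+h)-p^*\|_{L^1}\le C\|h\|^{s}+C\|h\|v_*^{-1-\delta}\le C\|h\|^sv_*^{-1/2}.
 \]
 For $\|h\|>v_*$ the last bound follows from $\|p^*\|_{L^1}\le1$.
\end{proof}

\subsection{Convergence in total variation}

\begin{proof}[Proof of Theorem \ref{Theorem: TV}]
 Since $M$ is locally bounded, (iii) implies (i).

 Next we show that (i) implies (ii). Suppose that $s(A)\ge0$. Then $A$ has an irreducible diagonal block $A_I$ with $s(A_I)\ge0$. Let $X'$ be the process on $\R_+^I$ whose parameters and initial state are the restrictions to $I$ of those of $X$. For $\lambda\in\R_+^m$ supported in $I$, let $V$ and $V'$ be the solutions of \eqref{eq: riccati} with $\mu=\lambda\delta_0$ for $X$ and $X'$, respectively.

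 The restriction of $V$ to $I$ solves the same equation as $V'$, with the additional source $(\sum_{k\notin I}\beta_{ki}V_k)_{i\in I}\ge0$. Hence $V\ge V'$ by \eqref{eq: comparison}, where $V'$ is extended by zero. By \eqref{eq: J monotone} and \eqref{eq: affine},
 \[
  \E[e^{-\langle\lambda,X_t\rangle}]\le\E[e^{-\langle\lambda,X'_t\rangle}].
 \]
 A family of nonnegative random vectors is tight if and only if its Laplace transforms tend to one uniformly as $\lambda\to0$. Since $X'$ is not tight by Theorem \ref{Theorem: necessary}.(a), neither is $X$.

 Finally, assume (ii), and write $\pi=\pi_{x_0}$. We prove (iii) in two steps.

 \textit{Step 1.} We show that $\P[X_{i,t}=0]\to\pi(y_i=0)$ for each $i$. For $S>0$, let $V^S$ and $D^S$ be as in \eqref{eq: D} with $\lambda=Se_i$. Suppose that $V^S\le\overline V$ for some $\overline V\in L^1(\R_+)$. For $s\in[t-1,t]$ we have $D^S(t)\le D^S(s)+\int_{t-1}^t|A^\top|\overline V$. Averaging over $s$ gives
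 \begin{align}\label{eq: D small}
  0\le D^S(t)\le\int_{t-1}^t\big(L^0\ast\overline V+|A^\top|\overline V\big)ds\longrightarrow0,\qquad t\to\infty.
 \end{align}
 The convergence follows by dominated convergence, since $L^0([r-1,r])$ is bounded in $r$ and tends to zero.

 By \eqref{eq: V bound} we may take $\overline V=V^S$, and then \eqref{eq: D} yields
 \[
  \int e^{-Sy_i}\pi(dy)=\exp\Big(-\int_0^\infty\langle\widetilde b,V^S\rangle ds\Big).
 \]
 As $S\to\infty$, the functions $V^S$ increase to some $V^\infty$ with values in $[0,\infty]^m$. Hence $\pi(y_i=0)=\exp(-\int_0^\infty\langle\widetilde b,V^\infty\rangle ds)$.

 Weak convergence gives $\limsup_{t\to\infty}\P[X_{i,t}=0]\le\pi(y_i=0)$, so we may assume that $\pi(y_i=0)>0$. Since $\widetilde b>0$, we then have $V^\infty\in L^1(\R_+)$. Thus \eqref{eq: D small} holds with $\overline V=V^\infty$, uniformly in $S$. By \eqref{eq: D},
 \[
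  \P[X_{i,t}=0]=\lim_{S\to\infty}e^{-J_t(V^S)}\ge\pi(y_i=0)\exp\Big(-\sup_{S>0}\langle x_0,D^S(t)\rangle\Big)\longrightarrow\pi(y_i=0).
 \]

 \textit{Step 2.} Let $t_n\to\infty$. By Skorokhod's representation theorem, there are random vectors $Y^n\to Y$ a.s. such that $Y^n$ has the law of $X_{t_n}$ and $Y$ has law $\pi$. Clearly $\P[Y_i^n=0,\,Y_i>0]\to0$. By Step 1, also $\P[Y_i^n>0,\,Y_i=0]\to0$. Thus $Y^n$ and $Y$ lie in the same face with probability tending to one. Consequently, for each $I$, the restrictions of the laws to $F_I$ converge weakly, and their masses converge.

 For $I\ne\emptyset$, the densities $p^I_{t_n}$ are locally bounded and equicontinuous by Theorem \ref{Theorem: analytic}.(b). Hence they converge pointwise to $p_\infty^I$. By Scheff\'e's lemma they converge in $L^1(F_I)$. Summing over all faces proves (iii).
\end{proof}

\appendix

\section{Estimates on the resolvent}

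We split $K=K'+K''$, where $K_i''=\min\{K_i,K_i(1)\}$. Then $K'\in L^2$ is supported in $[0,1]$, while $K''$ is bounded and nonincreasing. By \eqref{eq: Ebeta},
\[
 E_\beta=f+g,\qquad f=K'+E_\beta\ast\beta K',\qquad g=K''+E_\beta\ast\beta K''.
\]
From $\|E_\beta\|^2\le\|E_\beta\|\|f\|+\|E_\beta\|\|g\|$ we obtain the pointwise bound
\begin{align}\label{eq: fg}
 \|E_\beta\|^2\le\|f\|^2+2\|g\|\,\|E_\beta\|.
\end{align}

\begin{Lemma}\label{lemma: subcritical}
 $E_\beta\in L^1(\R_+)$ if and only if $s(A)<0$. In this case $W(\infty)=-A^{-1}$ and $E_\beta\in L^2(\R_+)$.
\end{Lemma}
\begin{proof}
 Suppose that $s(A)<0$, and let $\1=(1,\dots,1)^\top$. Then $y=-A^{-1}\1=\int_0^\infty e^{tA}\1\,dt\ge0$. By \eqref{eq: N} we have $0\le N(t)y=y-W(t)\1$. Since $E_\beta\ge0$, it is integrable.

 Conversely, let $E_\beta$ be integrable. By \eqref{eq: Ebeta} we have $\widehat E_\beta(z)(\Phi(z)-\beta)=I_m$ for $z>0$. Letting $z\downarrow0$ gives $-W(\infty)A=I_m$. By the Perron-Frobenius theorem there is a nonzero $y\ge0$ with $Ay=s(A)y$. Then $y=-s(A)W(\infty)y$, so $s(A)<0$. Finally, Young's inequality gives $f\in L^2(\R_+)$ and $g\in L^\infty(\R_+)$. Hence $E_\beta\in L^2(\R_+)$ by \eqref{eq: fg}.
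\end{proof}

\begin{Lemma}\label{lemma: critical}
 Let $\beta$ be irreducible. Then the following assertions hold:
 \begin{enumerate}
  \item[(a)] If $s(A)=0$, then $N$ and the sequence $n_k=\int_k^{k+1}\|E_\beta\|dt$ are bounded, and
  \[
   \int_k^{k+1}\|E_\beta\|^2dt\le C\big(\1_{\{k=0\}}+n_{k-1}+n_k\big),\qquad k\in\N_0.
  \]
  \item[(b)] If $s(A)>0$, then there exists $\zeta>0$ with $s(\beta-\Phi(\zeta))=0$, and
  \[
   \sup_{k\ge0}\int_k^{k+1}e^{-2\zeta t}\|E_\beta(t)\|^2dt<\infty.
  \]
 \end{enumerate}
\end{Lemma}
\begin{proof}
 (a) Since $N\ge0$ and $N\rr=\rr>0$, the function $N$ is bounded. By \eqref{eq: N},
 \[
  \Big(\int_k^{k+1}E_\beta\,dt\Big)L^0([0,1])\le\int_k^{k+2}N\,dt.
 \]
 So $(n_k)$ is bounded by \eqref{eq: nonlattice}.

 Write $g=K''+(E_\beta A)\ast K''+E_\beta\ast\kappa K''$. Here $E_\beta A$ is the derivative of the bounded function $N$, and $K''$ is bounded and monotone. Hence the second term is bounded, by integration by parts. The function $\kappa K''$ is bounded, nonincreasing and integrable, so $\sum_k\sup_{[k,k+1]}\|\kappa K''\|<\infty$. Since $(n_k)$ is bounded, the third term is bounded too. Thus $g$ is bounded.

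 By Young's inequality, $\|f\|_{L^2([k,k+1])}\le C(\1_{\{k=0\}}+n_{k-1}+n_k)$. The assertion now follows from \eqref{eq: fg} and the boundedness of $(n_k)$.

 (b) The function $z\mapsto s(\beta-\Phi(z))$ is continuous on $\R_+$, is positive at zero, and tends to $-\infty$. Hence $\zeta$ exists. The kernel $e^{-\zeta t}K(t)$ is nonincreasing and locally square integrable, and its resolvent \eqref{eq: Ebeta} is $e^{-\zeta t}E_\beta(t)\ge0$. The inverse of its Laplace transform is $\Phi(\cdot+\zeta)$. This has the form \eqref{eq: Phi} with $(\kappa,d,\Pi)$ replaced by $(\Phi(\zeta),d,e^{-\zeta s}\Pi(ds))$, and \eqref{eq: nonlattice} remains true. These are the only properties used in \eqref{eq: N} and in part (a). Applying (a) to this kernel proves the assertion.
\end{proof}

\begin{Lemma}\label{lemma: L2 criterion}
 Let $\beta$ be irreducible and $s(A)=0$. Let $\theta$ be a finite $\R^m$-valued measure with $\langle\rr,\theta(\R_+)\rangle\ne0$. If $V=E_\beta^\top\ast\theta\in L^2(\R_+)$, then $E_\beta\in L^2(\R_+)$.
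\end{Lemma}
\begin{proof}
 By Lemma \ref{lemma: critical}, $\widehat E_\beta(z)$ exists for $\Re z>0$. By \eqref{eq: Ebeta} it equals $(\Phi^0(z)-A)^{-1}$. In view of Plancherel's theorem and monotone convergence, it suffices to bound $\int_\R\|\widehat E_\beta(\delta+\mathrm i\xi)\|^2d\xi$ uniformly in $\delta\in(0,1]$. We consider three ranges of $z=\delta+\mathrm i\xi$. Note that $\Phi^0$ extends continuously to $\{\Re z\ge0\}$, with $\Phi^0(0)=0$.

 \textit{Small $|z|$.} Here $\langle\rr,\widehat\theta(z)\rangle$ is bounded away from zero. The range of $A^\top$ is $\{y:\langle\rr,y\rangle=0\}$. So each $y\in\C^m$ can be written as $y=c\,\widehat\theta(z)-A^\top y'$, with $c\in\C$ and $|c|+\|y'\|\le C\|y\|$. Then
 \[
  \widehat E_\beta(z)^\top y=c\,\widehat V(z)+y'-\widehat E_\beta(z)^\top\Phi^0(z)y'.
 \]
 Hence $\|\widehat E_\beta\|\le C(\|\widehat V\|+1+\|\Phi^0\|\|\widehat E_\beta\|)$. For $|z|$ small enough the last term can be absorbed, and $\|\widehat E_\beta\|\le C(1+\|\widehat V\|)$. This suffices because $V\in L^2(\R_+)$.

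 \textit{Large $|z|$.} Integration by parts gives $\|\widehat{K''}(z)\|\le C/|z|$. By the Riemann-Lebesgue lemma, $\widehat{K'}(z)\to0$ uniformly in $\delta$. From $\widehat E_\beta=\widehat K+\widehat E_\beta\beta\widehat K$ we obtain $\|\widehat E_\beta\|\le2\|\widehat{K'}\|+C/|z|$ for large $|z|$. This suffices because $K'\in L^2(\R_+)$.

 \textit{Intermediate $|z|$.} By compactness, it is enough to show that $\Phi^0(z)-A$ is invertible whenever $\Re z\ge0$ and $z\ne0$. By \eqref{eq: Phi} we have $\Re\Phi_i^0(z)\ge0$, with strict inequality if $\Re z>0$. If $\Re\Phi_i^0(\mathrm i\xi)=0$ with $\xi\ne0$, then $\Pi_i$ is carried by $(2\pi/|\xi|)\N$. In that case $d_i>0$ by \eqref{eq: nonlattice}, and $\Phi_i^0(\mathrm i\xi)=\mathrm id_i\xi$. Hence $\Phi_i^0(z)\ne0$ in all cases.

 Since $A\rr=0$ implies $A_{ii}\le0$, we obtain $|\Phi_i^0(z)-A_{ii}|>-A_{ii}$. If $(\Phi^0(z)-A)y=0$, then
 \[
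  (A|y|)_i\ge\big(|\Phi_i^0(z)-A_{ii}|+A_{ii}\big)|y_i|,\qquad i=1,\dots,m.
 \]
 Pairing with $\lv>0$ and using $A^\top\lv=0$ shows that $y=0$. This completes the proof.
\end{proof}

\end{document}
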